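\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}

\newcommand\kk{\Bbbk}
\newcommand\UU{\mathcal{U}}
\newcommand\hgt{\operatorname{ht}}
\newcommand\rank{\operatorname{rank}}

\title[Hilbert densities of ideals]{Hilbert densities of ideals generated in bounded degree are achieved by finitely generated ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The Hilbert density of a homogeneous ideal $I$ in a polynomial ring $S$ is the ratio of the Hilbert series of $S/I$ and $S$ at a point $t\in(0,1)$. For the edge ideal of a hypergraph it is the independence density. We prove that the densities of all ideals generated in degree at most $k$, with no bound on the number of variables or generators, form a closed set with no infinite increasing sequence, and that each is attained by a finitely generated ideal. This extends a theorem of Balister, Bollob\'as and Gunderson from squarefree monomial ideals to arbitrary homogeneous ideals. We also obtain a form of Stillman's conjecture in which the number of generators is not given: $k$ and a single value of the density leave only finitely many Betti tables. Finally, we determine the Cantor--Bendixson rank of every density, and we describe all limits of densities in exterior algebras of characteristic zero, where Stillman's conjecture is false.
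\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a homogeneous ideal $I$ in $S=\kk[x_1,\dots,x_n]$, the \emph{Hilbert series} of $S/I$ is $H_{S/I}(z)=\sum_j\dim(S/I)_j\,z^j$. Its \emph{numerator} $K_I(z)=(1-z)^nH_{S/I}(z)$ is an integer polynomial that does not change when further variables are adjoined. Counting independent sets is a special case of computing this polynomial. Indeed, the monomials outside the \emph{edge ideal} $(\prod_{v\in e}x_v\mid e\in\mathcal H)$ of a hypergraph $\mathcal H$ are exactly those with independent support. Throughout, ideals are homogeneous, the unit ideal is regarded as generated in degree $0$, and the ground field $\kk$ is perfect.

Much is known about Hilbert series when the number of variables or the number of generators is bounded. For the first setting, see Aschenbrenner and Pong \cite{AP}. In the second, Ananyan and Hochster \cite{AH} proved Stillman's conjecture, that the projective dimension of an ideal is bounded in terms of the number and degrees of its generators. Their work shows that these data allow only finitely many Betti tables, and hence only finitely many numerators. Erman, Sam and Snowden \cite{ESS1,ESS2} gave other proofs and generalizations, using ultraproducts and Draisma's Noetherianity theorem \cite{Dr}. In infinitely many variables, Snellman \cite{Sn} studied the numerators of ideals with finitely many generators in each degree. Here we bound only the degrees of the generators.

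For $t\in(0,1)$, define the \emph{Hilbert density} of $I$ by
\begin{equation}\label{eq:density}
 \delta_t(I)=\frac{H_{S/I}(t)}{H_S(t)}=K_I(t).
\end{equation}
If the exponents of a random monomial are independent, and each is at least $j$ with probability $t^j$, then $\delta_t(I)$ is the probability that the monomial lies outside an initial ideal of $I$. For an edge ideal this is the \emph{independence $t$-density}, the probability that a $t$-random set of vertices is independent. The density of an ideal of $\kk[x_1,x_2,\dots]$ is the infimum of the densities of its finitely generated subideals.

Independence densities of countable graphs and hypergraphs were introduced by Bonato, Brown, Kemkes and Pra{\l}at \cite{BBKP} and by Bonato, Brown, Mitsche and Pra{\l}at \cite{BBMP}. The latter authors showed that, for $t=1/2$, every number in $[0,1]$ occurs if the edge sizes are unrestricted. Balister, Bollob\'as and Gunderson \cite{BBG} considered the set $\mathbf H_{k,t}$ of densities of hypergraphs of rank at most $k$. They proved that it is closed, that it has no infinite increasing sequence, and that its positive members come from finite hypergraphs. Following a threshold counting algorithm of Akmal and Williams \cite{AW}, Tantau \cite{Ta} proved similar results for the satisfaction probabilities of $k$-CNF formulas. He also showed that a formula with a given satisfaction probability is equivalent to one of bounded size.

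Our main result is that these phenomena hold for arbitrary polynomial equations. Let
\begin{equation}\label{eq:set}
 \mathbf K_{k,t}=\{\delta_t(I)\mid I\subseteq\kk[x_1,x_2,\dots]\text{ is generated in degree at most }k\}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $k\ge1$ and $t\in(0,1)$. The set $\mathbf K_{k,t}$ is closed and has no infinite increasing sequence. Every $x\in\mathbf K_{k,t}$ is the density of a finitely generated ideal generated in degree at most $k$. Moreover, the ideals of this kind with density $x$ have only finitely many graded Betti tables.
\end{theorem}

Thus the number of generators, the projective dimension and the regularity of $I$ are all bounded in terms of $k$, $t$ and the single number $K_I(t)$. Passing to initial ideals does not reduce the theorem to the monomial case, since the degrees of their generators are not bounded in terms of $k$ \cite{MM}. New densities also appear. For instance, $(x^2,y^2,xu+yv)$ has numerator $1-3z^2+5z^4-4z^5+z^6$. This is not the numerator of an edge ideal of rank at most $2$, because the terms up to degree $3$ would force three disjoint edges. So $\mathbf K_{2,t}\ne\mathbf H_{2,t}$ for transcendental $t$.

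A hypergraph also defines a monomial ideal $I$ in the exterior algebra $E$ on its $n$ vertices, and $\dim(E/I)$ is exactly its number of independent sets. This suggests studying
\[
 \mathbf E_k=\{2^{-n}\dim(E/I)\mid n\ge0,\ I\subseteq E=\textstyle\bigwedge\kk^n\text{ is generated in degree at most }k\}.
\]
Stillman's conjecture fails for exterior algebras \cite{Mc}, and even the Hilbert series of generic ideals are delicate there \cite{MS}. Nevertheless, all the limits of densities can be described.

\begin{theorem}\label{thm:ext}
Let $\kk$ have characteristic $0$ and let $k\ge1$. The closure of $\mathbf E_k$ consists exactly of the numbers $2^{-a}\rank_P(A/J)$, where
\begin{itemize}
\item $A=P\otimes\bigwedge\kk^a$ is a finitely generated free graded-commutative algebra, with $P$ the polynomial ring on its variables of even degree, and
\item $J\subseteq A$ is generated in degree at most $k$.
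\end{itemize}
In particular, the closure consists of dyadic rationals. It has no infinite increasing sequence. For each $x$, the ideals generated in degree at most $k$ with $2^{-n}\dim(E/I)=x$ have a bounded number of minimal generators.
\end{theorem}

The same method has three further consequences. Theorem~\ref{thm:core} is a sunflower lemma for polynomial ideals: outside a locus of very large codimension, an ideal generated in bounded degree agrees with one that has boundedly many generators. Theorem~\ref{thm:rank} expresses the Cantor--Bendixson rank of a density in terms of numbers of generators, and hence gives the order type of $\mathbf K_{k,t}$. As a by-product it gives that of $\mathbf H_{k,t}$, which was asked for in \cite{BBG}. Corollary~\ref{cor:alg} shows that $K_I(t)$ can be compared with a fixed threshold in polynomial time. For edge ideals we recover the monotone cases of results in \cite{AW,Ta}; formulas with negated variables are not covered.

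The proofs combine a conditioning argument, which replaces the matchings of \cite{BBG} and the sunflowers of \cite{AW,Ta}, with the ultraproduct method of \cite{ESS1}. The absence of increasing sequences can also be approached through \cite{Dr}, in the manner of \cite{ESS2,CHNVZ}. Our other conclusions depend on identifying the limits. Section~\ref{sec:prelim} treats a single ideal in infinitely many variables, and Section~\ref{sec:seq} treats sequences of ideals and proves Theorem~\ref{thm:main}. Exterior algebras are the subject of Section~\ref{sec:ext}, and we end with two questions in Section~\ref{sec:open}.

\section{Preliminaries}\label{sec:prelim}

The lemmas and the proposition in this section hold over any field. Let $Y$ be a set of variables, each with a positive integer degree. We write $A=\kk\langle Y\rangle$ for one of the following algebras, and treat the two cases together.
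\begin{itemize}
\item[(P)] $A$ is the polynomial ring on $Y$. Here $t\in(0,1)$ is fixed.
\item[(E)] $A$ is the tensor product of the polynomial ring $P$ on the variables of even degree and the exterior algebra on the variables of odd degree. Here we put $t=1$.
\end{itemize}
Forms commute up to sign, so one-sided homogeneous ideals are two-sided. We call $A$ \emph{standard} if $Y$ is finite and every variable has degree $1$.

\begin{definition}\label{def:density}
If $Y$ is finite, the \emph{density} of an ideal $I\subseteq A$ is
\[
 \delta(I)=\lim_{z\uparrow t}\frac{H_{A/I}(z)}{H_A(z)}.
\]
This is unchanged by adjoining variables, so it also defines $\delta(I)$ for finitely generated $I$ and arbitrary $Y$. In general, $\delta(I)$ is the infimum of the densities of the finitely generated subideals of $I$.
\end{definition}

In case (E), with $Y$ finite and $a$ variables of odd degree, a finite free resolution over $P$ shows that the limit exists and that
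\begin{equation}\label{eq:rank}
 \delta(I)=2^{-a}\rank_P(A/I).
\end{equation}
Enlarging an ideal cannot increase its density. In a standard algebra of either kind, a proper enlargement strictly decreases it.

Let $Z\subseteq Y$ be finite. Write $f^Z$ for the result of setting the variables in $Z$ to zero in $f$, and $I^Z$ for the ideal of $A$ generated by $\{f^Z\mid f\in I\}$. Order the monomials in $Z$ by degree and then lexicographically. A nonzero form is uniquely a sum $\sum c_\mu\mu$ over these monomials, with each $c_\mu$ free of $Z$. Its \emph{lowest $Z$-coefficient} is the first nonzero $c_\mu$.

\begin{lemma}\label{lem:split}
For every ideal $I$ and finite $Z$, we have $\delta(I)\le\delta(I^Z)$. Let $q=(t/2)^k$. If $c$ is the lowest $Z$-coefficient of a nonzero form $f\in I$ of degree at most $k$, then
\[
 \delta(I)\le(1-q)\,\delta(I^Z)+q\,\delta\big(I^Z+(c)\big).
\]
\end{lemma}
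\begin{proof}
By passing to finitely generated subideals containing $f$, we may assume that $Y$ is finite. Put $A'=\kk\langle Y\setminus Z\rangle$. For a monomial $\nu$ in $Z$, let $I_\nu\subseteq A'$ be the ideal of $\nu$-coefficients of those elements of $I$ in which no monomial smaller than $\nu$ occurs. Filtering $A$ by the monomials in $Z$ gives
\[
 H_{A/I}(z)=\sum_\nu z^{\deg\nu}H_{A'/I_\nu}(z).
\]
For $0<z<1$, it follows that $H_{A/I}(z)/H_A(z)$ is the expectation of $H_{A'/I_\nu}(z)/H_{A'}(z)$, where $\nu$ is chosen with probability proportional to $z^{\deg\nu}$.

Multiplying by monomials shows that $I_\mu\subseteq I_\nu$ whenever $\mu$ divides $\nu$. Hence every $I_\nu$ contains $I_1$, which generates $I^Z$. If $c\mu$ is the lowest term of $f$ and $\mu$ divides $\nu$, then $I_\nu$ also contains $c$.

The exponents in $\nu$ are independent. A polynomial variable of degree $d$ has exponent at least $e$ with probability $z^{de}$, and an exterior variable of degree $d$ occurs with probability $z^d/(1+z^d)$. So $\mu$ divides $\nu$ with probability at least $(z/2)^k$. Both inequalities follow as $z\uparrow t$.
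\end{proof}

For a finitely generated ideal $J$ generated in degree at most $k$, let $\beta(J)=(\beta_0,\dots,\beta_k)$, where $\beta_j=\dim(J/A_+J)_j$ is the number of minimal generators of degree $j$.

\begin{lemma}\label{lem:lex}
If $J'\subsetneq J$ are finitely generated and generated in degree at most $k$, then $\beta(J')<\beta(J)$ in the lexicographic order.
\end{lemma}
\begin{proof}
Let $j\le k$ be the least degree in which the ideals differ. Then $A_+J'$ and $A_+J$ agree in degrees up to $j$. So $\beta_i(J')=\beta_i(J)$ for $i<j$, and $\beta_j(J')<\beta_j(J)$.
\end{proof}

The next proposition is the central step. It uses nothing beyond these two lemmas and Hilbert's basis theorem.

\begin{proposition}\label{prop:single}
Let $Y$ be arbitrary, and let $I\subseteq A$ be generated in degree at most $k$. There is a finitely generated ideal $J\supseteq I$, generated in degree at most $k$, with $\delta(J)=\delta(I)$.
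\end{proposition}
\begin{proof}
Consider the finitely generated ideals that contain $I$ and are generated in degree at most $k$. The unit ideal is one of them, and by Lemma~\ref{lem:lex} there is one, $J$, that is minimal under inclusion. Write $J=J_0A$, where $J_0$ is an ideal of $A_X=\kk\langle X\rangle$ and $X$ is finite. Each element of $A$ is uniquely a combination of monomials in $Y\setminus X$ with coefficients in $A_X$. For an ideal $C\subseteq A_X$, the element lies in $CA$ exactly when all these coefficients lie in $C$. Below, $Z$ ranges over the finite subsets of $Y\setminus X$.

We first show that
\begin{equation}\label{eq:escape}
\begin{gathered}
 \text{for every ideal $C\subsetneq J_0$ of $A_X$ and every $Z$, there is}\\
 \text{a form $f\in I$ of degree at most $k$ with $f^Z\notin CA$.}
\end{gathered}
\end{equation}
Every $f\in J$ satisfies $f-f^Z\in(Z)J$. So if \eqref{eq:escape} fails, then $I$ is contained in the finitely generated ideal $CA+(Z)J\subseteq J$. Discarding the generators of degree greater than $k$ leaves an ideal that still contains $I$. By minimality, $J=CA+(Z)J$. Setting all variables outside $X$ to zero now gives $J_0=C$, a contradiction.

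Next we show that
\begin{equation}\label{eq:allC}
 \delta(CA+I^Z)=\delta(J)\qquad\text{for every ideal $C\subseteq J_0$ of $A_X$ and every $Z$.}
\end{equation}
Since $CA+I^Z\subseteq J$, the left side is at least the right, and equality holds when $C=J_0$. As $A_X$ is Noetherian, we may suppose that $C\subsetneq J_0$ and that \eqref{eq:allC} holds for all strictly larger ideals inside $J_0$. Put $\Delta=\sup_Z\delta(CA+I^Z)$.

Given $Z$, take $f$ as in \eqref{eq:escape}. Expand $f^Z$ in monomials outside $X$, and delete the terms whose coefficients lie in $C$. What remains is a nonzero form $g\in CA+I^Z$ of degree at most $k$. Let $Z'$ be the set of variables outside $X$ that occur in $g$. The lowest $Z'$-coefficient $c$ of $g$ lies in $J_0\setminus C$. Since $(CA+I^Z)^{Z'}=CA+I^{Z\cup Z'}$, Lemma~\ref{lem:split} gives
\begin{align*}
 \delta(CA+I^Z)&\le(1-q)\,\delta\big(CA+I^{Z\cup Z'}\big)+q\,\delta\big((C+(c))A+I^{Z\cup Z'}\big)\\
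 &\le(1-q)\Delta+q\,\delta(J).
\end{align*}
The constant $q>0$ does not depend on $Z$. Taking the supremum over $Z$ yields $\Delta\le\delta(J)$, which proves \eqref{eq:allC}. The case $C=0$, $Z=\emptyset$ is the proposition.
\end{proof}

The choice of $J$ did not involve $t$. So, for a polynomial ideal generated in bounded degree, $\delta_t(I)$ is an integer polynomial in $t$.

We need one substantial result from the literature. The \emph{strength} of a form $f$ of positive degree is the least $h\ge0$ such that $f$ is a sum of $h$ products of two forms of positive degree. It is infinite if there is no such $h$. The \emph{collective strength} of a tuple of forms is the least strength of a nontrivial linear combination of members of equal degree.

\begin{theorem}[{\cite[Theorems A and D]{AH}, \cite[Theorem 1.6]{ESS1}}]\label{thm:AH}
The following hold for standard polynomial rings over perfect fields.
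\begin{enumerate}[(a)]
\item Given $d_1,\dots,d_s$, there is an $M$ such that forms of these degrees with collective strength at least $M$ form a regular sequence.
\item Given $r$ and $k$, the ideals generated by at most $r$ forms of degree at most $k$ have only finitely many graded Betti tables, and hence only finitely many numerators.
\end{enumerate}
\end{theorem}

\section{Sequences of Hilbert densities}\label{sec:seq}

Following \cite{ESS1}, we turn a sequence of algebras into a single algebra, to which Proposition~\ref{prop:single} applies. In case (E) we assume from now on that $\kk$ has characteristic $0$.

Let $R_1,R_2,\dots$ be standard algebras over $\kk$, all of kind (P) or all of kind (E). Fix a non-principal ultrafilter $\UU$ on $\mathbb N$. A statement holds for \emph{almost all} $n$ if it holds on a member of $\UU$. Let $\kk^*$ be the ultrapower of $\kk$, and let $\mathbf R$ be the graded $\kk^*$-algebra whose degree $d$ part is the ultraproduct of the spaces $(R_n)_d$.

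Choose a set $Y$ of forms lifting a basis of $\mathbf R_+/\mathbf R_+^2$, and let $A=\kk^*\langle Y\rangle$ be the free algebra of the same kind on $Y$. By induction on the degree, the natural map $A\to\mathbf R$ is surjective. Represent each element of $Y$ and of $\kk^*$ by a sequence. For distinct $y_1,\dots,y_s\in Y$, write $\mathbf y_n=(y_{1,n},\dots,y_{s,n})$ for their representatives in $R_n$. Then
\begin{equation}\label{eq:strength}
 \text{the collective strength of $\mathbf y_n$ tends to infinity along $\UU$.}
\end{equation}
Otherwise, some nontrivial combination of $\mathbf y_n$ would be a sum of a fixed number of products, with factors of fixed degrees, for almost all $n$. This would give a linear dependence among $y_1,\dots,y_s$ modulo $\mathbf R_+^2$.

Let $g\in\kk^*\langle y_1,\dots,y_s\rangle$ be a form. Replacing its coefficients by their $n$th terms gives $g^{(n)}\in\kk\langle y_1,\dots,y_s\rangle$. The forms $g_n=g^{(n)}(\mathbf y_n)\in R_n$ represent the image of $g$ in $\mathbf R$. Applying these operations to the generators of a finitely generated ideal $L\subseteq A$ gives ideals $L^{(n)}\subseteq\kk\langle y_1,\dots,y_s\rangle$ and $L_n\subseteq R_n$. If $g\in L$, then $g_n\in L_n$ for almost all $n$. In particular, two choices of generators give the same $L_n$ for almost all $n$.

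\begin{lemma}\label{lem:transfer}
Let $L\subseteq A$ be finitely generated. Then $\lim_\UU\delta(L_n)=\delta(L)$, and $\delta(L_n)\ge\delta(L)$ for almost all $n$. In case (P), $\delta(L_n)=\delta(L)$ for almost all $n$.
\end{lemma}
\begin{proof}[Proof in case (P)]
Take the generators of $L$ to be a Gr\"obner basis in $\kk^*[y_1,\dots,y_s]$. Buchberger's criterion imposes finitely many equations and inequations on their coefficients. So, for almost all $n$, the corresponding generators of $L^{(n)}$ form a Gr\"obner basis with the same leading monomials, and $\delta(L^{(n)})=\delta(L)$.

By \eqref{eq:strength} and Theorem~\ref{thm:AH}(a), $\mathbf y_n$ is a regular sequence for almost all $n$. Then $\kk[\mathbf y_n]$ is a polynomial ring and $R_n$ is a graded free module over it. Hence $\delta(L_n)=\delta(L^{(n)})$.
\end{proof}

Case (E) is proved in Section~\ref{sec:ext}, independently of the rest of this section. We can now show that a sequence of ideals converges, from inside, to ideals with a bounded number of generators.

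\begin{proposition}\label{prop:limit}
Let $I_n\subseteq R_n$ be generated by a finite set $F_n$ of forms of degree at most $k$, and let $x=\lim_\UU\delta(I_n)$. There is a finitely generated ideal $J\subseteq A$, generated in degree at most $k$ and with $\delta(J)=x$, such that
\begin{enumerate}[(a)]
\item for almost all $n$, we have $I_n\subseteq J_n$ and $\delta(J_n)\ge x$, with $\delta(J_n)=x$ in case (P);
\item for every $\varepsilon>0$ there is an $r$ such that, for almost all $n$, some set of at most $r$ members of $F_n$ generates an ideal of density less than $x+\varepsilon$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $F$ be the set of forms $g\in A$ of degree at most $k$ with $g_n\in F_n$ for almost all $n$. Apply Proposition~\ref{prop:single} to the ideal $(F)$ to obtain $J$.

Suppose that there is an $f_n\in F_n\setminus J_n$ for almost all $n$. These forms have the same degree for almost all $n$, so they represent the image of some form $g\in A$. Then $g\in F\subseteq J$, so $f_n=g_n\in J_n$ for almost all $n$, which is absurd. Hence $I_n\subseteq J_n$ for almost all $n$, and Lemma~\ref{lem:transfer} gives $x\ge\delta(J)$.

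Let $\varepsilon>0$. Since $\delta((F))=\delta(J)$, finitely many members of $F$ generate an ideal $L$ with $\delta(L)<\delta(J)+\varepsilon$. For almost all $n$, the generators of $L_n$ lie in $F_n$, and Lemma~\ref{lem:transfer} gives
\[
 \delta(I_n)\le\delta(L_n)<\delta(J)+\varepsilon.
\]
Thus $x=\delta(J)$, and (b) holds. The rest of (a) follows from Lemma~\ref{lem:transfer}.
\end{proof}

The main theorem is now a short deduction.

\begin{mainthm}
Let $k\ge1$ and $t\in(0,1)$. The set $\mathbf K_{k,t}$ is closed and has no infinite increasing sequence. Every $x\in\mathbf K_{k,t}$ is the density of a finitely generated ideal generated in degree at most $k$. Moreover, the ideals of this kind with density $x$ have only finitely many graded Betti tables.
\end{mainthm}
\begin{proof}
Let $\mathbf K'\subseteq\mathbf K_{k,t}$ be the set of densities of the finitely generated ideals, each of which we may regard as an ideal in a standard polynomial ring. By Definition~\ref{def:density}, $\mathbf K_{k,t}$ lies in the closure of $\mathbf K'$.

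Suppose that $\delta(I_n)\to x$ for a sequence of such ideals. By Proposition~\ref{prop:limit}(a), $x=\delta(J_n)$ for almost all $n$, so $x\in\mathbf K'$. Therefore $\mathbf K'$ is closed and equals $\mathbf K_{k,t}$. Also $\delta(I_n)\ge\delta(J_n)=x$ for infinitely many $n$, so the sequence $\delta(I_n)$ is not strictly increasing.

Finally, suppose that $\delta(I_n)=x$ and that $I_n$ has more than $n$ minimal generators, for every $n$. For almost all $n$ we have $I_n\subseteq J_n$ and $\delta(I_n)=\delta(J_n)$, so $I_n=J_n$. But $J_n$ has a bounded number of generators, a contradiction. The number of minimal generators is therefore bounded on the ideals of density $x$, and Theorem~\ref{thm:AH}(b) completes the proof.
\end{proof}

The structure behind the proof can be stated without mentioning densities. The next result plays the role of the finite core with large matchings in \cite[Section 3]{BBG}. The unit ideal has height $\infty$.

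\begin{theorem}\label{thm:core}
For every $k$ and every function $h\colon\mathbb N\to\mathbb N$ there is a $C$ with the following property. Every ideal $I$ generated in degree at most $k$ in a standard polynomial ring lies in an ideal $J$, generated by some number $r\le C$ of forms of degree at most $k$, such that $\hgt(I:J)\ge h(r)$. In particular, $I$ and $J$ agree at every prime of height less than $h(r)$.
\end{theorem}
\begin{proof}
Suppose that $I_n\subseteq R_n$ is a counterexample for $C=n$. Apply Proposition~\ref{prop:limit} with $t=1/2$, and let $r$ be the number of generators of $J$. Take $n$ with $I_n\subseteq J_n$, and let $g\notin I_n$ be one of the $r$ generators of $J_n$. Multiplication by $g$ embeds $R_n/(I_n:g)$ in $J_n/I_n$, so
\[
 \delta(I_n)-\delta(J_n)\ge t^k\,\delta(I_n:g)\ge t^k(1-t)^{\hgt(I_n:g)}.
\]
The last step uses a linear Noether normalization of $R_n/(I_n:g)$, after extending the field if necessary.

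The left side tends to $0$ along $\UU$, and $\hgt(I_n:J_n)$ is the minimum of $\hgt(I_n:g)$ over these generators. Hence $\hgt(I_n:J_n)\ge h(r)$ for some $n\ge r$, contrary to the choice of $I_n$.
\end{proof}

We turn to the finer structure of $\mathbf K_{k,t}$. Write $\mathbf K^{(\alpha)}$ for its $\alpha$th derived set. The \emph{Cantor--Bendixson rank} of $x$ is the largest $\alpha$ with $x\in\mathbf K^{(\alpha)}$. To a finitely generated ideal $I$ generated in degree at most $k$, attach the ordinal
\[
 o(I)=\omega^{k-1}\beta_0(I)+\omega^{k-2}\beta_1(I)+\dots+\beta_{k-1}(I).
\]
For $x\in\mathbf K_{k,t}$, let $o(x)$ be the maximum of $o(I)$ over such ideals of density $x$. This maximum exists by Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:rank}
The Cantor--Bendixson rank of $x\in\mathbf K_{k,t}$ is $o(x)$. Consequently $\mathbf K_{k,t}$, with its order reversed, has type $\omega^{\omega^{k-1}}+1$. So does $\mathbf H_{k,t}$.
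\end{theorem}
\begin{proof}
We claim that $o(x')<o(x)$ for all $x'\ne x$ sufficiently close to $x$. If not, there are ideals $I_n$ with $\delta(I_n)\to x$, $\delta(I_n)\ne x$ and $o(I_n)\ge o(x)$. For almost all $n$, Proposition~\ref{prop:limit} gives $I_n\subsetneq J_n$ and $\delta(J_n)=x$, so that $o(J_n)\le o(I_n)$. By Lemma~\ref{lem:lex}, $\beta(I_n)$ and $\beta(J_n)$ can then differ only in the last entry, and $I_n$ has fewer generators than $J_n$. By Theorem~\ref{thm:AH}(b), $\delta(I_n)$ takes only finitely many values on an infinite set of indices. This is impossible, and the claim follows. By transfinite induction, the rank of $x$ is at most $o(x)$.

For the reverse inequality, we show that $\delta(J)\in\mathbf K^{(o(J))}$ by induction on $o(J)$. Suppose that $o(J)>0$. Fix minimal generators of $J$, and let $g$ be one whose degree $j$ is as large as possible subject to $j<k$. Let $J'$ be generated by the others. With new variables $z_1,\dots,z_n$, put
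\[
 I_n=J'+(gz_1,\dots,gz_n).
\]
Grading by the monomials in the new variables shows that these generators are minimal, and that
\[
 \delta(I_n)=\delta(J)+(1-t)^n\big(\delta(J')-\delta(J)\big).
\]
This decreases strictly to $\delta(J)$. The vector $\beta(I_n)$ is obtained from $\beta(J)$ by subtracting $1$ from $\beta_j$ and adding $n$ to $\beta_{j+1}$. Thus $o(I_n)<o(J)$, while for each $\alpha<o(J)$ we have $o(I_n)\ge\alpha$ for all large $n$. By induction, $\delta(J)\in\mathbf K^{(\alpha+1)}$ for every $\alpha<o(J)$, as required.

With its order reversed, $\mathbf K_{k,t}$ is isomorphic and homeomorphic to an ordinal $\gamma+1$, and $\gamma$ corresponds to the density $0$. This point has rank $\omega^{k-1}$, and every other point has smaller rank. In an ordinal, the points of rank at least $\alpha>0$ are the nonzero multiples of $\omega^\alpha$. Hence $\gamma=\omega^{\omega^{k-1}}$.

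If $J$ is a squarefree monomial ideal or the unit ideal, then each $I_n$ above is an edge ideal. So $0$ also has rank $\omega^{k-1}$ in $\mathbf H_{k,t}$, which is a closed subset of $\mathbf K_{k,t}$ by \cite{BBG}. The same argument gives its order type.
\end{proof}

The last two results of this section are analogues of Tantau's threshold locality theorem \cite{Ta} and of the algorithm of Akmal and Williams \cite{AW}.

\begin{theorem}\label{thm:local}
In either case (P) or (E), for every $k$ and every real $\theta$ there is a $C$ with the following property. If a finite set of forms of degree at most $k$ in a standard algebra generates an ideal of density less than $\theta$, then so does a subset of size at most $C$.
\end{theorem}
\begin{proof}
Suppose that $F_n$ is a counterexample for $C=n$, and apply Proposition~\ref{prop:limit}. By (a), $x\le\delta(I_n)<\theta$ for almost all $n$. Now (b), with $\varepsilon=\theta-x$, contradicts the choice of $F_n$ for some $n\ge r$.
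\end{proof}

\begin{corollary}\label{cor:alg}
Fix $k$, $t\in(0,1)$ and $\theta$, and let $\kk$ be $\mathbb Q$ or a fixed finite field. Given a list of forms of degree at most $k$ generating a polynomial ideal $I$, one can decide in polynomial time whether $K_I(t)\ge\theta$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:local}, it suffices to test the ideals $L$ generated by at most $C$ of the forms. By Theorem~\ref{thm:AH}(b), $K_L$ belongs to a fixed finite set of polynomials, say of degree at most $D$. So it is determined by the numbers $\dim L_j$ for $j\le D$, which are ranks of matrices of polynomial size. A fixed finite table then decides whether $K_L(t)\ge\theta$.
\end{proof}

In contrast, computing $K_I(1/2)$ is \#P-hard even for edge ideals of graphs \cite{Va}.

\section{Exterior algebras}\label{sec:ext}

It remains to prove Lemma~\ref{lem:transfer} in case (E). An exterior algebra is never free over a polynomial ring on a form of even degree, since that form is nilpotent. We show that it is asymptotically free over forms of high strength. All fields in this section have characteristic $0$.

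Let $B=\kk\langle y_1,\dots,y_s\rangle$ be of kind (E), with $\deg y_i=d_i$, and let $L\subseteq B$ be an ideal. For a tuple $\mathbf u$ of forms of these degrees in a standard exterior algebra, let $L(\mathbf u)$ be the ideal generated by the image of $L$ under $y_i\mapsto u_i$. A graded homomorphism $\varphi$ between standard exterior algebras satisfies
\begin{equation}\label{eq:hom}
 \delta\big(L(\mathbf u)\big)\le\delta\big(L(\varphi\mathbf u)\big).
\end{equation}
Indeed, in suitable bases $\varphi$ sets some variables to zero and adjoins others, so Lemma~\ref{lem:split} applies.

Let $W_N$ be the exterior algebra on variables $e_{i,j,b}$, for $1\le i\le s$, $1\le j\le N$ and $1\le b\le d_i$. Define $\mathbf w^N=(w_1,\dots,w_s)$ by
\[
 w_i=\sum_{j=1}^Nv_{i,j},\qquad v_{i,j}=e_{i,j,1}\cdots e_{i,j,d_i}.
\]

\begin{lemma}\label{lem:model}
We have $\delta(L(\mathbf w^N))\to\delta(L)$ as $N\to\infty$. Furthermore, $\delta(L(\mathbf u))\ge\delta(L)$ for every $\mathbf u$.
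\end{lemma}
\begin{proof}
Fix $i$, and let $W^{(i)}$ be the subalgebra on the variables $e_{i,j,b}$. We first study the Jordan blocks of multiplication by $w_i$ on $W^{(i)}$. Call $j$ \emph{free} for a monomial if the monomial contains all or none of the variables of $v_{i,j}$. Group the monomials by their set of free indices and by their part on the remaining indices.

A group with $m$ free indices spans a $w_i$-invariant subspace of dimension $2^m$. The action of $w_i$ on it is that of $v_1+\dots+v_m$ on the algebra generated by $m$ disjoint monomials $v_1,\dots,v_m$ of degree $d_i$. If $d_i$ is odd and $m\ge1$, all Jordan blocks have length $2$. If $d_i$ is even, this is the up operator on the Boolean lattice. Its matrices between consecutive levels have full rank \cite{Go}, so it has $\binom m{\lfloor m/2\rfloor}=o(2^m)$ Jordan blocks.

For a uniformly random monomial, $m$ is binomial with parameters $N$ and $2^{1-d_i}$. Therefore, as $N\to\infty$, all but a vanishing proportion of the dimension of $W^{(i)}$ lies in blocks of length $2$ if $d_i$ is odd. If $d_i$ is even, the same holds for the blocks longer than any fixed $\ell$.

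Choose homogeneous Jordan bases and take tensor products over $i$. This writes $W_N$ as a direct sum of $B$-modules of the form
\[
 Q=B/(y_1^{\ell_1},\dots,y_s^{\ell_s}),
\]
up to shifts of degree. The number $\delta(L(\mathbf w^N))$ is the average of $\dim(Q/LQ)/\dim Q$, weighted by $\dim Q$. So it suffices to show that this ratio tends to $\delta(L)$ when $\ell_i=2$ for the odd $d_i$ and the other $\ell_i$ all tend to infinity.

Let $P\subseteq B$ be the polynomial ring on the even variables, and let $a$ be the number of odd variables. Put $M=B/L$ and $\bar P=P/(y_i^{\ell_i}\mid d_i\text{ even})$. Then $Q/LQ=M\otimes_P\bar P$ and $\dim Q=2^a\dim\bar P$. Let $r=\rank_PM$. Choose a free submodule $P^r\subseteq M$ and a nonzero $g\in P$ with $gM\subseteq P^r$. The inclusion $P^r\to M$ and the multiplication $g\colon M\to P^r$ both have cokernels killed by $g$. Tensoring with $\bar P$ gives
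\[
 \big|\dim(M\otimes_P\bar P)-r\dim\bar P\big|\le c\,\dim(\bar P/g\bar P),
\]
where $c$ does not depend on the $\ell_i$. The last dimension is at most the number of monomials of $\bar P$ not divisible by the leading monomial of $g$, which is $o(\dim\bar P)$. Hence the ratio tends to $2^{-a}r$, which is $\delta(L)$ by \eqref{eq:rank}.

For the second assertion, let $N$ be so large that each $u_i$ is a sum of $N$ products of $d_i$ linear forms. Some graded homomorphism then takes $\mathbf w^N$ to $\mathbf u$. By \eqref{eq:hom}, $\delta(L(\mathbf u))\ge\delta(L(\mathbf w^N))$, and we let $N\to\infty$.
\end{proof}

The next lemma is a version of the universality of high-strength tensors, due to Kazhdan and Ziegler \cite{KZ} and to Bik, Danelon, Draisma and Eggermont \cite{BDDE}. We derive the form that we need from Theorem~\ref{thm:AH}.

\begin{lemma}\label{lem:univ}
Given $d_1,\dots,d_s$ and $m$, there is an $M$ with the following property. If a tuple $\mathbf u$ of forms of these degrees in $\bigwedge V$ has collective strength at least $M$, then its images $\varphi\mathbf u$ under the linear maps $\varphi\colon V\to\kk^m$ are Zariski dense in $\prod_i\bigwedge^{d_i}\kk^m$.
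\end{lemma}
\begin{proof}
The coordinates of $\varphi u_i$ are indexed by the $d_i$-subsets $T\subseteq[m]$. As functions of $\varphi$, they are forms $P_{i,T}$ of degree $d_i$ in the polynomial ring $\operatorname{Sym}(V^{\oplus m})$. This ring is graded by $\mathbb N^m$, and its component whose multidegree is the indicator of $T$ is $V^{\otimes|T|}$. The form $P_{i,T}$ lies in this component, and the natural map $V^{\otimes d_i}\to\bigwedge^{d_i}V$ takes it to $d_i!\,u_i$.

Suppose that a nontrivial combination $\sum c_{i,T}P_{i,T}$ of degree $d$ is a sum of $h$ products of forms of positive degree. Choose $T$ with some $c_{i,T}\ne0$, and take the component indexed by $T$. This expresses $\sum_ic_{i,T}P_{i,T}$ as a sum of at most $2^dh$ products, each of two tensors on complementary nonempty subsets of $T$. Mapping to $\bigwedge^dV$ and dividing by $d!$, we see that $\sum_ic_{i,T}u_i$ has strength at most $2^dh$.

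If $M$ is large, Theorem~\ref{thm:AH}(a) therefore shows that the $P_{i,T}$ form a regular sequence. So they are algebraically independent. As $\kk$ is infinite, no nonzero polynomial vanishes on all the tuples $\varphi\mathbf u$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transfer} in case (E)]
Let $L$ be generated in $\kk^*\langle y_1,\dots,y_s\rangle$, and fix $N$. By \eqref{eq:rank}, $\delta(L)$ is determined by the rank of a finite matrix over a polynomial ring, whose entries have coefficients linear in those of the generators of $L$. Similarly, $\delta(L(\mathbf w^N))$ is determined by the rank of a finite matrix over $\kk^*$. Ranks are decided by the vanishing of minors, so for almost all $n$,
\begin{equation}\label{eq:los}
 \delta(L^{(n)})=\delta(L)\qquad\text{and}\qquad\delta\big(L^{(n)}(\mathbf w^N)\big)=\delta\big(L(\mathbf w^N)\big).
\end{equation}
Since $L_n=L^{(n)}(\mathbf y_n)$, Lemma~\ref{lem:model} gives $\delta(L_n)\ge\delta(L)$ for almost all $n$.

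For the upper bound, consider the tuples $\mathbf u$ in $W_N$ with
\[
 \delta\big(L^{(n)}(\mathbf u)\big)\le\delta\big(L^{(n)}(\mathbf w^N)\big).
\]
They form a nonempty Zariski open set, because $\dim L^{(n)}(\mathbf u)$ is the rank of a matrix whose entries are polynomials in $\mathbf u$. By \eqref{eq:strength} and Lemma~\ref{lem:univ}, for almost all $n$ this set contains $\varphi\mathbf y_n$ for some graded homomorphism $\varphi\colon R_n\to W_N$. Then \eqref{eq:hom} and \eqref{eq:los} give $\delta(L_n)\le\delta(L(\mathbf w^N))$.

Thus $\lim_\UU\delta(L_n)\le\delta(L(\mathbf w^N))$ for every $N$. By Lemma~\ref{lem:model}, applied over $\kk^*$, the right side tends to $\delta(L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
By Lemma~\ref{lem:model} and \eqref{eq:rank}, each of the stated numbers lies in the closure of $\mathbf E_k$. Conversely, suppose that $\delta(I_n)\to x$, where each $I_n$ is generated in degree at most $k$ in a standard exterior algebra. Proposition~\ref{prop:limit} and \eqref{eq:los} give $x=\delta(J)=\delta(J^{(n)})$ for almost all $n$. The ideal $J^{(n)}$ is defined over $\kk$, so $x$ has the stated form.

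Moreover, $\delta(I_n)\ge\delta(J_n)\ge x$ for almost all $n$. Hence $\mathbf E_k$ has no infinite increasing sequence, and therefore neither does its closure. If $\delta(I_n)=x$ for every $n$, the same inequalities and the inclusion $I_n\subseteq J_n$ force $I_n=J_n$ for almost all $n$. As in the proof of Theorem~\ref{thm:main}, this bounds the number of minimal generators.
\end{proof}

\section{Open Problems}\label{sec:open}

The polynomial case is settled above in every characteristic, but the exterior case is not. In characteristic $p$, a form $w$ of positive even degree in an exterior algebra satisfies $w^p=0$. The ideal $(w)$ therefore has density at least $1/p$, and Lemma~\ref{lem:model} fails.

\begin{question}
In characteristic $p$, does the closure of $\mathbf E_k$ lie in $\mathbb Z[1/(2p)]$?
\end{question}

Theorem~\ref{thm:ext} realizes each limit in an algebra that may have polynomial variables, and we do not know whether these are needed. Forms of growing strength also produce limit points that have no counterpart in Theorem~\ref{thm:rank}.

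\begin{question}
In characteristic $0$, is $\mathbf E_k$ closed, and what is its order type when the order is reversed?
\end{question}

\begin{thebibliography}{99}

\bibitem{AW} S. Akmal and R. Williams, \emph{MAJORITY-3SAT (and related problems) in polynomial time}, Proc. FOCS 2021; arXiv:2107.02748.

\bibitem{AH} T. Ananyan and M. Hochster, \emph{Small subalgebras of polynomial rings and Stillman's conjecture}, J. Amer. Math. Soc. 33 (2020), 291--309.

\bibitem{AP} M. Aschenbrenner and W. Y. Pong, \emph{Orderings of monomial ideals}, Fund. Math. 181 (2004), 27--74.

\bibitem{BBG} P. Balister, B. Bollob\'as and K. Gunderson, \emph{Positive independence densities of finite rank countable hypergraphs are achieved by finite hypergraphs}, arXiv preprint (2015), version of 18 April 2016.

\bibitem{BDDE} A. Bik, A. Danelon, J. Draisma and R. H. Eggermont, \emph{Universality of high-strength tensors}, arXiv:2105.00016.

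\bibitem{BBKP} A. Bonato, J. I. Brown, G. Kemkes and P. Pra{\l}at, \emph{Independence and chromatic densities of graphs}, J. Comb. 2 (2011), 397--411.

\bibitem{BBMP} A. Bonato, J. I. Brown, D. Mitsche and P. Pra{\l}at, \emph{Independence densities of hypergraphs}, European J. Combin. 40 (2014), 124--136.

\bibitem{CHNVZ} M. Christandl, K. Hoeberechts, H. Nieuwboer, P. Vrana and J. Zuiddam, \emph{Asymptotic tensor rank is characterized by polynomials}, arXiv:2411.15789.

\bibitem{Dr} J. Draisma, \emph{Topological Noetherianity of polynomial functors}, J. Amer. Math. Soc. 32 (2019), 691--707.

\bibitem{ESS1} D. Erman, S. V Sam and A. Snowden, \emph{Big polynomial rings and Stillman's conjecture}, Invent. Math. 218 (2019), 413--439; arXiv:1801.09852.

\bibitem{ESS2} D. Erman, S. V Sam and A. Snowden, \emph{Generalizations of Stillman's conjecture via twisted commutative algebras}, arXiv:1804.09807.

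\bibitem{Go} D. H. Gottlieb, \emph{A certain class of incidence matrices}, Proc. Amer. Math. Soc. 17 (1966), 1233--1237.

\bibitem{KZ} D. Kazhdan and T. Ziegler, \emph{Properties of high rank subvarieties of affine spaces}, Geom. Funct. Anal. 30 (2020), 1063--1096.

\bibitem{MM} E. W. Mayr and A. R. Meyer, \emph{The complexity of the word problems for commutative semigroups and polynomial ideals}, Adv. Math. 46 (1982), 305--329.

\bibitem{Mc} J. McCullough, \emph{Stillman's question for exterior algebras and Herzog's conjecture on Betti numbers of syzygy modules}, arXiv:1307.8162.

\bibitem{MS} G. Moreno-Soc\'ias and J. Snellman, \emph{Some conjectures about the Hilbert series of generic ideals in the exterior algebra}, arXiv:math/0007089.

\bibitem{Sn} J. Snellman, \emph{Generalised Hilbert numerators II}, arXiv:math/0003097.

\bibitem{Ta} T. Tantau, \emph{On the satisfaction probabilities of $k$-CNF formulas}, arXiv:2201.08895.

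\bibitem{Va} L. G. Valiant, \emph{The complexity of enumeration and reliability problems}, SIAM J. Comput. 8 (1979), 410--421.

\end{thebibliography}

\end{document}
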